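\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\uv}{\underline{v}}
\newcommand{\MI}{\mathrm{MI}}

\begin{document}
\onehalfspacing
\title{A SHORT PROOF OF THE FOLK THEOREMS FOR BLACKWELL EQUILIBRIA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the folk theorems of Cavounidis, Ghosh, H\"orner, Solan, and Takahashi for strategy profiles that remain equilibria at all high discount factors. Players keep an account of what each of them is owed, and choose actions so that both the balance and its running sum stay bounded. Continuation payoffs then barely depend on the discount factor. This one construction covers perfect and imperfect public monitoring. In the latter case, it shows that pairwise full rank suffices without public randomization, which removes an assumption from the original theorem.
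\end{abstract}

\maketitle

\section{Introduction}

An equilibrium of a repeated game is usually built for one discount factor. Cavounidis, Ghosh, H\"orner, Solan, and Takahashi (2025, hereafter CGHST) ask what can be achieved by a \textit{Blackwell equilibrium}, a single strategy profile that is an equilibrium at all high discount factors. Their central result is a folk theorem under perfect monitoring, in which punishments are confined to action profiles where players who randomize are myopically indifferent (their Theorem 1). They also obtain folk theorems under imperfect public monitoring, without and with a public randomization device (their Theorems 2 and 3).

Their proofs take two routes. Under perfect monitoring, they combine a theorem of Dasgupta and Ghosh (2022) on action paths, a lemma comparing discount factors, and the player-specific punishments of Abreu, Dutta, and Smith (1994), and then check incentives in three kinds of phases. Under imperfect monitoring, they first construct equilibria for a small interval of discount factors, and extend them by restarting play at random times. Without a randomization device, the restarts are produced by statistical tests, which need incentives of their own. This takes a ten-step choice of parameters and an extra assumption on the signals, whose necessity they leave open.

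In this paper, we derive these results from one elementary lemma. The players record how much each is owed, relative to the target payoff. At the discount factor $\delta$ used in the bookkeeping, this balance equals the continuation payoff in excess of the target. At another discount factor $\beta$, the two differ by $\beta-\delta$ times the discounted sum of future balances. If the balance is merely bounded, the difference can be as large as the gain from a deviation. We therefore steer play so that the \textit{running sum} of the balances is bounded too. The difference is then of order $|\beta-\delta|$, and strict incentives carry over to all high discount factors at once.

What remains for each theorem is a static problem, which we solve with explicit formulas. We prove Theorem 1 of CGHST in full, including payoffs on the boundary of the feasible set. We prove their Theorem 2 without the extra assumption, and also the existence parts of their Theorems 3 and 5. In each case, the payoff is attained exactly. The only result on repeated games that we take as given is the one-shot deviation principle.

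\subsubsection*{Related Literature}
The optimality criterion is due to Blackwell (1962). The closest work is CGHST, to whom we owe the payoff sets and two ingredients of the proofs: the requirement that each deviation be either strictly deterred or irrelevant for future play, and the two-point rounding used for Theorem \ref{thm:product}. McLean, Obara, and Postlewaite (2024) impose a similar strictness requirement at a given discount factor. Mailath and Olszewski (2011) approximate payoffs above the pure minmax by bounded-recall profiles that are equilibria at all high discount factors, under perfect monitoring.

Promised payoffs serve as a state variable in Abreu, Pearce, and Stacchetti (1990). Our static condition is a strict form of the half-space condition of Fudenberg and Levine (1994), and the transfers used for Theorem \ref{thm:public} are those of Fudenberg, Levine, and Maskin (1994). Action paths that deliver a given payoff without randomization go back to Sorin (1986) and Fudenberg and Maskin (1991).

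The estimate that bounds the balance is the one behind approachability (Blackwell, 1956). Feeding back a running sum is the integral action of control theory. Bounds on iterated sums of errors are central to sigma-delta quantization (Daubechies and DeVore, 2003), and higher-order terms play a related role in Veinott's (1969) treatment of discount optimality. Our contribution is to use this device in place of restarts, and to show that it works along every history of a repeated game.

Section 2 gives the idea in an example. Section 3 presents the construction and treats perfect monitoring. Section 4 treats imperfect public monitoring, and Section 5 limit payoffs.

\section{An Example}

Take the prisoner's dilemma below, with target payoff $v=(1,1)$.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{C} & \multicolumn{1}{c}{D}\\ \cline{2-3}
C & 2,2 & -1,3\\ \cline{2-3}
D & 3,-1 & 0,0\\ \cline{2-3}
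\end{array}
\]
Let $z_t$ be player 1's reward in round $t$ minus his target. Ignoring interest, what he is owed evolves as $x_{t+1}=x_t-z_t$, from $x_0=0$.

If play alternates between $CD$ and $DC$, his balance is $0,2,0,2,\ldots$, which is bounded. Yet it misstates what he will get: $\sum_t\beta^tz_t=-2/(1+\beta)$ tends to $-1$ as $\beta\to1$, and not to $x_0=0$. The discrepancy is the average balance. It is as large as the gain from defecting, so it cannot be ignored when checking incentives.

If play instead cycles through $CD,DC,DC,CD$, his balance cycles through $0,2,0,-2$. Its running sum is now bounded, and $\sum_t\beta^tz_t=-2(1-\beta)/(1+\beta^2)$ does tend to $x_0$. Lemma \ref{lem:balance} achieves the same effect after every history.

Once balances can be trusted, incentives are a matter of what is entered in the account. To enforce $CC$, charge the players $(2,2)$ if both comply, but $(4,0)$ if player 1 alone defects, and $(0,4)$ if player 2 alone does. A defector then receives $3$ and is charged $4$.

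\section{Blackwell Equilibria Under Perfect Monitoring}

\subsection{Notation and Definitions}

There are $n\ge2$ players.\footnote{With one player, the theorems below are vacuous.} Player $i$ has a finite action set $A_i$, and $A:=\prod_iA_i$. Rewards are given by $g:A\to\R^n$, extended to profiles $\alpha$ of independent mixed actions by taking expectations. Let $F:=\co g(A)$, and let $e_i$ be the $i$-th unit vector of $\R^n$. Norms are Euclidean.

Since the same construction is used in Section 4, we allow for signals from the start. In each round $t=0,1,\ldots$, the action profile $a^{(t)}$ generates a public signal in a finite set $Y$, with law $\pi(\cdot\mid a^{(t)})$. Monitoring is \textit{perfect} if $Y=A$ and the signal is the action profile. There is no public randomization device, except in Section \ref{sec:prd}. A public strategy maps histories of signals to mixed actions. The payoff vector of a profile $\sigma$ at discount factor $\beta\in[0,1)$ is
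\[
U(\sigma,\beta):=(1-\beta)\,\E_\sigma\sum_{t\ge0}\beta^tg(a^{(t)}).
\]

A public profile is a perfect public equilibrium (PPE) if it induces a Nash equilibrium after every public history. Under perfect monitoring, this is subgame perfection. By the one-shot deviation principle, a public profile is a PPE if and only if no player gains, at any public history, by changing his action in that round only (Mailath and Samuelson, 2006, Chapters 2 and 7).

\begin{defn}
A public profile is a \textbf{Blackwell equilibrium above} $\ud<1$ if it is a PPE whenever the players' discount factors, equal or not, all lie in $[\ud,1)$. A vector $v$ is a \textbf{Blackwell payoff at} $\delta$ if $v=U(\sigma,\delta)$ for a Blackwell equilibrium $\sigma$ above some $\ud\le\delta$.
\end{defn}

Our construction yields a little more than this.

\begin{defn}
A vector $v$ is a \textbf{uniform Blackwell payoff} if there are $\ud<1$ and $C>0$ such that, for each $\delta\in(\ud,1)$, some Blackwell equilibrium $\sigma$ above $\ud$ satisfies
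\begin{equation}\label{eq:uniform}
\|U(\sigma,\beta)-v\|\le C(1-\beta)|\beta-\delta|\qquad\forall\beta\in[0,1).
\end{equation}
\end{defn}

Setting $\beta=\delta$ shows that such a $v$ is a Blackwell payoff at every $\delta\in(\ud,1)$.

\subsection{A Sufficient Condition}

The following lemma involves no game. In each round, we choose a set, and an adversary chooses a point in it.

\begin{lemma}[Balance Lemma]\label{lem:balance}
Let $\mathcal Z$ be a nonempty family of nonempty finite subsets of a Euclidean space $L$. Suppose that, for every unit vector $\lambda\in L$, some $Z\in\mathcal Z$ satisfies $\lambda\cdot z>0$ for all $z\in Z$. Then there are a finite family $\mathcal Z_0\subset\mathcal Z$ and constants $C>0$, $\delta_0<1$ with the following property. For each $\delta\in[\delta_0,1)$, one can choose $Z_t\in\mathcal Z_0$ as a function of $z_0,\ldots,z_{t-1}$ so that, whichever points $z_t\in Z_t$ occur, the balances defined by
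\begin{equation}\label{eq:balance}
x_0=0,\qquad \delta x_{t+1}=x_t-z_t
\end{equation}
satisfy, for all $t\ge0$ and $\beta\in[0,1)$,
\begin{equation}\label{eq:track}
\|x_t\|\le C\qquad\text{and}\qquad\Big\|\sum_{k\ge0}\beta^kz_{t+k}-x_t\Big\|\le C|\beta-\delta|.
\end{equation}
\end{lemma}

\begin{proof}
By compactness of the unit sphere, there are $\gamma>0$ and a finite family $\mathcal Z_0$ such that each $u\in L$ has a set $Z(u)\in\mathcal Z_0$ with $u\cdot z\ge2\gamma\|u\|$ for all $z\in Z(u)$. Let $K:=\gamma+\max\{\|z\|: z\in Z\in\mathcal Z_0\}$, and
\[
R:=K^2/\gamma\ge K,\qquad\varepsilon:=\gamma/(5R)<1,\qquad\delta_0:=1/(1+\varepsilon),\qquad C:=2R/\varepsilon.
\]
The rule is to choose
\[
Z_t:=Z(u_t),\qquad\text{where}\quad u_t:=x_t+m_t,\quad m_t:=\varepsilon\sum_{s<t}x_s.
\]

We claim that $\|u_t\|\le R$ and $\|m_t\|\le R$ for all $t$. Both vectors vanish at $t=0$. Suppose that the claim holds at $t$, so that $\|x_t\|\le2R$. Then $m_{t+1}=(1-\varepsilon)m_t+\varepsilon u_t$ has norm at most $R$. Moreover, $u_{t+1}=u_t-z_t+d_t$, where
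\[
d_t:=\varepsilon x_t+(\delta^{-1}-1)(x_t-z_t),\qquad\|d_t\|\le2\varepsilon R+3\varepsilon R=\gamma.
\]
Thus $u_t\cdot(z_t-d_t)\ge\gamma\|u_t\|$ and $\|z_t-d_t\|\le K$, which gives
\[
\|u_{t+1}\|^2\le\|u_t\|^2-2\gamma\|u_t\|+K^2.
\]
The right side is convex in $\|u_t\|$. It equals $K^2$ at $0$ and $R^2-K^2$ at $R$, so it is at most $R^2$. This proves the claim.

Hence $\|x_t\|\le2R\le C$, and every sum of consecutive balances $x_s+\cdots+x_t=(m_{t+1}-m_s)/\varepsilon$ has norm at most $C$. Substituting $z_s=x_s-\delta x_{s+1}$ and summing by parts,
\begin{align*}
\sum_{k\ge0}\beta^kz_{t+k}-x_t&=(\beta-\delta)\sum_{k\ge0}\beta^kx_{t+1+k}\\
&=(\beta-\delta)\,(1-\beta)\sum_{k\ge0}\beta^k(x_{t+1}+\cdots+x_{t+1+k}).
\end{align*}
Since the weights $(1-\beta)\beta^k$ sum to one, \eqref{eq:track} follows.
\end{proof}

We now specify what is entered in the account. After signal $y$, player $i$ is charged $\varphi_i(y)$. On average, a player who complies is charged what he receives. A deviation is either overcharged, or useless.

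\begin{defn}
A \textbf{contract} is a mixed action profile $\alpha$ together with a map $\varphi:Y\to\R^n$, such that $\E[\varphi\mid\alpha]=g(\alpha)$, and each action $a_i$ of each player $i$ is
\begin{itemize}
\item \textit{overcharged}: $g_i(a_i,\alpha_{-i})<\E[\varphi_i\mid a_i,\alpha_{-i}]$; or
\item \textit{neutral}: $g_i(a_i,\alpha_{-i})\le g_i(\alpha)$, and the vector $\varphi$ has the same law under $(a_i,\alpha_{-i})$ as under $\alpha$.
\end{itemize}
The contract \textbf{exceeds $v$ in direction} $\lambda$ if $\lambda\cdot\varphi(y)>\lambda\cdot v$ for all $y\in Y$.
\end{defn}

If $\alpha$ is pure, the prescribed actions are neutral, so that only deviations need to be checked.

\begin{proposition}\label{prop:main}
If, for every unit vector $\lambda\in\R^n$, some contract exceeds $v$ in direction $\lambda$, then $v$ is a uniform Blackwell payoff.
\end{proposition}

\begin{proof}
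Apply Lemma \ref{lem:balance} to the sets $\varphi(Y)-v$, as $(\alpha,\varphi)$ ranges over contracts. Attach to each set in $\mathcal Z_0$ one contract that generates it. These contracts are finitely many, so there is $\eta>0$ such that each of their overcharged actions is overcharged by at least $\eta$. Choose $\ud\in[\delta_0,1)$ with $3C(1-\ud)\le\eta$, and fix $\delta\in(\ud,1)$.

The profile $\sigma$ is as follows. In round $t$, let $(\alpha,\varphi)$ be the contract attached to $Z_t$. The players play $\alpha$, observe $y$, and record $z_t:=\varphi(y)-v$.

Fix $\beta\in[0,1)$. For a public history $h$ of length $t$, let $x(h)$ be the balance $x_t$, and let $V(h):=(U(\sigma|_h,\beta)-v)/(1-\beta)$. Because $\E[\varphi\mid\alpha]=g(\alpha)$ in every round, $V(h)$ is the expectation of $\sum_k\beta^kz_{t+k}$ under $\sigma|_h$. By \eqref{eq:track},
\begin{equation}\label{eq:V}
\|V(h)-x(h)\|\le C|\beta-\delta|\qquad\text{for every }h.
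\end{equation}
At the empty history, this is \eqref{eq:uniform}.

Now let player $i$ have discount factor $\beta\in[\ud,1)$, and let $(\alpha,\varphi)$ be the contract in force at $h$. His unnormalized gain from a one-shot deviation to $a_i$ is
\[
\Gamma:=g_i(a_i,\alpha_{-i})-v_i+\beta\,\E[V_i(h,y)\mid a_i,\alpha_{-i}]-V_i(h).
\]
Future play depends on $y$ only through $\varphi(y)$. So if $a_i$ is neutral, then $\Gamma=g_i(a_i,\alpha_{-i})-g_i(\alpha)\le0$. Suppose that $a_i$ is overcharged. By \eqref{eq:V} and $\|x\|\le C$, replacing $V$ by $x$ and then $\beta$ by $\delta$ changes $\Gamma$ by at most $3C|\beta-\delta|\le\eta$. By \eqref{eq:balance}, $\delta x_i(h,y)-x_i(h)=v_i-\varphi_i(y)$. Therefore
\[
\Gamma\le g_i(a_i,\alpha_{-i})-\E[\varphi_i\mid a_i,\alpha_{-i}]+\eta\le0.
\]
Each player's incentives involve only his own discount factor, so $\sigma$ is a Blackwell equilibrium above $\ud$.
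\end{proof}

\subsection{A ``Folk'' Theorem}

Following CGHST, let $\mathcal A^{\MI}$ be the set of \textit{myopically indifferent} profiles, that is, those $\alpha$ with $g_i(a_i,\alpha_{-i})=g_i(\alpha)$ for all $i$ and all $a_i\in\supp\alpha_i$. Let
\[
\uv_i^{\MI}:=\min_{\alpha\in\mathcal A^{\MI}}\max_{a_i\in A_i}g_i(a_i,\alpha_{-i}),\qquad F^{\MI}:=\{v\in F\mid v_i>\uv_i^{\MI}\ \ \forall i\}.
\]

\begin{thm}\label{thm:perfect}
Let monitoring be perfect, and let $F^{\MI}$ have dimension $n$. Then every $v\in F^{\MI}$ is a uniform Blackwell payoff. In particular, it is the payoff at $\delta$ of a subgame-perfect Blackwell equilibrium, for every $\delta$ close enough to one.
\end{thm}

The proof is in Appendix A. For interior $v$, it consists of two formulas for contracts. A payoff on the boundary of $F$ is delivered by a deterministic path, which Lemma \ref{lem:balance} also provides, with interior equilibria as threats.

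\section{Imperfect Public Monitoring}

\subsection{A ``Folk'' Theorem}

A pure profile $a$ has \textit{pairwise full rank} if, for all $i\ne j$, the vectors $\pi(\cdot\mid a_i',a_{-i})$, $a_i'\in A_i$, and $\pi(\cdot\mid a_j',a_{-j})$, $a'_j\in A_j$, together span a space of dimension $|A_i|+|A_j|-1$. Let $\uv_i^{\mathrm{pure}}:=\min_{a_{-i}}\max_{a_i}g_i(a_i,a_{-i})$, let $\uv_i^{\mathrm{NE}}$ be player $i$'s lowest Nash payoff in the stage game, and let
\[
F^*:=\{v\in F\mid v_i\ge\min\{\uv_i^{\mathrm{pure}},\uv_i^{\mathrm{NE}}\}\ \ \forall i\}.
\]

\begin{thm}\label{thm:public}
If every pure action profile has pairwise full rank, then every $v\in\interior F^*$ is a uniform Blackwell payoff.
\end{thm}

Theorem 2 of CGHST assumes in addition that there are a profile $a^*$ and a set $Y^*\subset Y$ such that $\pi(Y^*\mid a^*)<1$ and every unilateral deviation from $a^*$ strictly lowers the probability of $Y^*$. They use this event to simulate a public lottery. We have no need for one, because Lemma \ref{lem:balance} holds along every sequence of signals. The proofs for this section are in Appendix B.

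\subsection{Public Randomization}\label{sec:prd}

Suppose now that a uniform random variable is publicly drawn at the start of each round. Monitoring has a \textit{product structure} if $Y=\prod_iY_i$ and $\pi(y\mid a)=\prod_i\pi_i(y_i\mid a_i)$. It has \textit{individual full rank} if, for each $i$, the vectors $\pi_i(\cdot\mid a_i)$, $a_i\in A_i$, are linearly independent. Let $\uv_i^{\MI,\pi}$ be the infimum of the numbers $w$ for which there are $\alpha\in\mathcal A^{\MI}$ and $\xi:Y_i\to[0,\infty)$ with
\begin{equation}\label{eq:program}
w=g_i(\alpha)+\E[\xi\mid\alpha_i]\ge g_i(a_i,\alpha_{-i})+\E[\xi\mid a_i]\qquad\forall a_i\in A_i.
\end{equation}
Let $F^{\MI,\pi}:=\{v\in F\mid v_i\ge\uv_i^{\MI,\pi}\ \forall i\}$.

\begin{thm}\label{thm:product}
With public randomization, a product structure, and individual full rank, every $v\in\interior F^{\MI,\pi}$ is a uniform Blackwell payoff.
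\end{thm}

The device serves only to make a player's choice within the support of his mixed action neutral.

\section{Extension: Limit Blackwell Payoffs}

A vector $v$ is a \textit{limit Blackwell payoff} if, for some fixed Blackwell equilibrium $\sigma$, $U(\sigma,\beta)\to v$ as $\beta\to1$. No separate construction is required for these.

\begin{corollary}
The payoffs in Theorems \ref{thm:perfect}--\ref{thm:product} are limit Blackwell payoffs.
\end{corollary}

\begin{proof}
Fix $\delta$ and let $\beta\to1$ in \eqref{eq:uniform}.
\end{proof}

If $F$ has dimension $n$, then so does $F^{\MI}$, unless it is empty. The corollary therefore contains the existence part of Theorem 5 of CGHST.

\section{Conclusion}

In these folk theorems, robustness to discounting requires one change to the method of promised payoffs: a small multiple of the sum of past balances is added to the current balance before choosing the direction in which to steer. The monitoring structure matters only through the contracts that it makes available.

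We have dealt with existence only. For the matching bounds on equilibrium behavior and payoffs, and for private monitoring, we refer to CGHST.

\appendix
\section*{Appendix A: Proofs for Section 3 (Perfect Monitoring)}

\subsection*{Proof of Theorem \ref{thm:perfect}}
For each $i$, let $\alpha^i\in\mathcal A^{\MI}$ attain $\uv_i^{\MI}$. Note that $g_i(\alpha^i)\le\uv_i^{\MI}$.

\emph{Step 1. Interior payoffs.} Let $v\in\interior F^{\MI}$. By Proposition \ref{prop:main}, it is enough to find a contract that exceeds $v$ in each unit direction $\lambda$.

Suppose first that $\lambda\notin\{-e_1,\ldots,-e_n\}$, so that $1+\lambda_j>0$ for all $j$. Since $v\in\interior F$, some $a\in A$ has $\lambda\cdot g(a)>\lambda\cdot v$. Prescribe $a$, and let
\[
\varphi(y):=g(a)+M\sum_{j:\,y_j\ne a_j}(e_j+\lambda).
\]
Then $\varphi(a)=g(a)$. A player $j$ who deviates alone is charged $g_j(a)+M(1+\lambda_j)$, which is an overcharge for $M$ large. As $\lambda\cdot(e_j+\lambda)=1+\lambda_j>0$, we have $\lambda\cdot\varphi\ge\lambda\cdot g(a)>\lambda\cdot v$.

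Suppose next that $\lambda=-e_i$. Choose numbers $b_j>\max_{a_j}g_j(a_j,\alpha^i_{-j})$, $j=1,\ldots,n$, with $b_i<v_i$. This is possible because $\uv_i^{\MI}<v_i$. Prescribe $\alpha^i$, and let
\[
\varphi_j(y):=\begin{cases}g_j(\alpha^i)&\text{if }y_j\in\supp\alpha^i_j,\\ b_j&\text{otherwise.}\end{cases}
\]
As long as all players stay in their supports, $\varphi=g(\alpha^i)$. So actions in the support are neutral, by myopic indifference, and the other actions are overcharged. Finally, $\varphi_i\le b_i<v_i$.

\emph{Step 2. All payoffs.} Let $v\in F^{\MI}$. Moving slightly from $v$ toward $g(\alpha^i)$ lowers the $i$-th coordinate and stays in $F^{\MI}$. This set is convex and has dimension $n$, so its interior is dense in it. Hence there is $w^i\in\interior F^{\MI}$ with $w_i^i<v_i$. By Step 1, we can fix a Blackwell equilibrium $\sigma^i$ with $U(\sigma^i,\beta)\to w^i$ as $\beta\to1$.

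Write $v=\sum_{a\in S}p_ag(a)$, where $S\subset A$ and the weights $p_a$ are positive and sum to one. Let $L$ be the span of the vectors $g(a)-v$, $a\in S$. For a unit vector $\lambda\in L$, the numbers $\lambda\cdot(g(a)-v)$ have $p$-average zero and are not all zero, so one of them is positive. Lemma \ref{lem:balance} thus applies to the singletons $\{g(a)-v\}$, $a\in S$. For each $\delta\in[\delta_0,1)$, it yields a path $(a^{(t)})_{t\ge0}$ of pure profiles. By \eqref{eq:track}, this path satisfies \eqref{eq:uniform}, and its payoff at $\beta$ from any round onward is within $2C(1-\beta)$ of $v$.

Let $\sigma$ follow the path until someone departs from it, and then start $\sigma^i$, where $i$ is the lowest-numbered player who departed. A deviation from the path is unprofitable for player $i$ at $\beta$ if
\[
(1-\beta)\max_{a\in A}g_i(a)+\beta\,U_i(\sigma^i,\beta)\le v_i-2C(1-\beta).
\]
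This inequality does not involve $\delta$, and as $\beta\to1$ its two sides tend to $w_i^i<v_i$. Choose $\ud\in[\delta_0,1)$ such that it holds for all $i$ and all $\beta\in[\ud,1)$, and such that each $\sigma^i$ is a Blackwell equilibrium above $\ud$. Then so is $\sigma$, for every $\delta\in(\ud,1)$. \qed

\section*{Appendix B: Proofs for Section 4 (Imperfect Monitoring)}

\subsection*{Proof of Theorem \ref{thm:public}}
Fix $v\in\interior F^*$ and a unit vector $\lambda$. Again, we look for a contract that exceeds $v$ in direction $\lambda$.

Let $a\in A$ and $k\ne j$. In the list that defines pairwise full rank, $\pi(\cdot\mid a)$ occurs twice, and deleting one copy leaves linearly independent vectors. So there is $f_{kj}:Y\to\R$ whose expectation is $1$ under every unilateral deviation of $k$ from $a$, and $0$ under $a$ and under every unilateral deviation of $j$.

For each $k$, let $j(k)$ maximize $|\lambda_j|$ over $j\ne k$. If $\lambda_{j(k)}\ne0$, set $q^k:=e_k-(\lambda_k/\lambda_{j(k)})e_{j(k)}$, so that $\lambda\cdot q^k=0$. Otherwise $\lambda=\pm e_k$, and we set $q^k:=e_k$. Let
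\[
\varphi(y):=g(a)+\sum_kM_k\,f_{k,j(k)}(y)\,q^k,\qquad\text{where}\quad M_k>\max_{a_k'}g_k(a_k',a_{-k})-g_k(a).
\]
Then $\E[\varphi\mid a]=g(a)$. If player $i$ deviates, his expected charge is $g_i(a)+M_i$. Indeed, a term $k\ne i$ enters $\varphi_i$ only if $j(k)=i$, in which case its expectation is zero. So $(a,\varphi)$ is a contract. It remains to choose $a$.

\emph{Case 1.} $\lambda$ has at least two nonzero coordinates. Take $a$ with $\lambda\cdot g(a)>\lambda\cdot v$, using $v\in\interior F$. Then $\lambda\cdot\varphi(y)=\lambda\cdot g(a)$ for all $y$.

\emph{Case 2.} $\lambda=e_i$. Take $a$ to maximize $g_i$, so that $g_i(a)>v_i$. Here $\varphi_i=g_i(a)+M_if_{i,j(i)}$. As $a_i$ is a best reply, any $M_i>0$ is allowed, and a small one gives $\varphi_i>v_i$.

\emph{Case 3.} $\lambda=-e_i$. If $v_i>\uv_i^{\mathrm{pure}}$, let $a_{-i}$ attain the pure minmax and let $a_i$ be a best reply. As in Case 2, a small $M_i$ gives $\varphi_i<v_i$. Otherwise $v_i>\uv_i^{\mathrm{NE}}$. In that event, use instead player $i$'s worst stage-game Nash equilibrium $\alpha$ with the constant charge $\varphi=g(\alpha)$, for which all actions are neutral. \qed

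\subsection*{Proof of Theorem \ref{thm:product}}
Convert each public draw into a uniform vector $\nu\in[0,1]^n$, and regard it as part of the preceding round's signal. Proposition \ref{prop:main} and its proof apply unchanged to measurable charges $\varphi(y,\nu)$ that take finitely many values. Fix $v\in\interior F^{\MI,\pi}$.

By individual full rank, for each player $j$ and mixed action $\alpha_j$ there is $f_j:Y_j\to\R$ with expectation $0$ under the actions in $\supp\alpha_j$ and $1$ under all others. For a pure profile, $f_k$ can serve as $f_{kj}$ for every $j\ne k$, by the product structure. So Cases 1 and 2 above apply, and only $\lambda=-e_i$ remains.

Take $\alpha$, $\xi$, and $w<v_i$ satisfying \eqref{eq:program}, and let the functions $f_j$ correspond to $\alpha$. Define
\[
\psi_i:=w-\xi+M_if_i,\qquad\psi_j:=g_j(\alpha)+M_jf_j\quad(j\ne i).
\]
Choose $M_j$ large for $j\ne i$, and $M_i>0$ small enough that $\psi_i<v_i$, which is possible because $\xi\ge0$. The inequality in \eqref{eq:program} binds on $\supp\alpha_i$, since $w$ is the $\alpha_i$-average of its right side. Together with myopic indifference, this shows that, for every player $j$, including $i$,
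\[
\E[\psi_j\mid a_j]=g_j(\alpha)\ \text{ if }a_j\in\supp\alpha_j,\qquad\E[\psi_j\mid a_j]>g_j(a_j,\alpha_{-j})\ \text{ otherwise.}
\]

Now use $\nu_j$ to round $\psi_j(y_j)$ to a value $\varphi_j(y_j,\nu_j)\in\{\min\psi_j,\max\psi_j\}$, in such a way that $\E[\varphi_j\mid y_j]=\psi_j(y_j)$. Expectations are unchanged, so $\E[\varphi\mid\alpha]=g(\alpha)$ and actions outside the support are overcharged. Under any profile of independent mixed actions, the coordinates of $\varphi$ are independent, and the law of each is determined by its mean. Actions in the support leave these means unchanged, and so are neutral. Thus $(\alpha,\varphi)$ is a contract with $\varphi_i<v_i$. \qed

\section*{References}
\begingroup
\singlespacing\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abreu, D., P. Dutta, and L. Smith (1994). ``The Folk Theorem for Repeated Games: A NEU Condition,'' \textit{Econometrica}, 62, 939--948.

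Abreu, D., D. Pearce, and E. Stacchetti (1990). ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' \textit{Econometrica}, 58, 1041--1063.

Blackwell, D. (1956). ``An Analog of the Minimax Theorem for Vector Payoffs,'' \textit{Pacific Journal of Mathematics}, 6, 1--8.

Blackwell, D. (1962). ``Discrete Dynamic Programming,'' \textit{Annals of Mathematical Statistics}, 33, 719--726.

Cavounidis, C., S. Ghosh, J. H\"orner, E. Solan, and S. Takahashi (2025). ``Blackwell Equilibria in Repeated Games,'' arXiv:2501.05481.

Dasgupta, A., and S. Ghosh (2022). ``Self-Accessibility and Repeated Games with Asymmetric Discounting,'' \textit{Journal of Economic Theory}, 200, 105312.

Daubechies, I., and R. DeVore (2003). ``Approximating a Bandlimited Function Using Very Coarsely Quantized Data: A Family of Stable Sigma-Delta Modulators of Arbitrary Order,'' \textit{Annals of Mathematics}, 158, 679--710.

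Fudenberg, D., and D. Levine (1994). ``Efficiency and Observability with Long-Run and Short-Run Players,'' \textit{Journal of Economic Theory}, 62, 103--135.

Fudenberg, D., D. Levine, and E. Maskin (1994). ``The Folk Theorem with Imperfect Public Information,'' \textit{Econometrica}, 62, 997--1039.

Fudenberg, D., and E. Maskin (1991). ``On the Dispensability of Public Randomization in Discounted Repeated Games,'' \textit{Journal of Economic Theory}, 53, 428--438.

Mailath, G., and W. Olszewski (2011). ``Folk Theorems with Bounded Recall under (Almost) Perfect Monitoring,'' \textit{Games and Economic Behavior}, 71, 174--192.

Mailath, G., and L. Samuelson (2006). \textit{Repeated Games and Reputations}. Oxford University Press.

McLean, R., I. Obara, and A. Postlewaite (2024). ``Uniformly Strict Equilibrium for Repeated Games with Private Monitoring and Communication,'' arXiv:2311.12242.

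Sorin, S. (1986). ``On Repeated Games with Complete Information,'' \textit{Mathematics of Operations Research}, 11, 147--160.

Veinott, A. (1969). ``Discrete Dynamic Programming with Sensitive Discount Optimality Criteria,'' \textit{Annals of Mathematical Statistics}, 40, 1635--1660.

\endgroup

\end{document}
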